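\documentclass[a4paper]{article}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Var}{\operatorname{Var}_n}
\newcommand{\Cov}{\operatorname{Cov}_n}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LA}{\mathrm{LA}}
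\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title{A Short Proof of the Central Limit Theorem for Functions
on Weighted Sparse Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Sturm and Wemheuer, extending work of Cao, proved a quantitative central
limit theorem for functions on weighted rank-one random graphs whose
response to resampling can be approximated locally. We give a short,
self-contained proof of their theorem, including its error bound. The local
approximation is made in \(L^1\), one vertex or edge at a time, before any
covariance is taken. The remaining covariances are all bounded by a single
argument, which rests on the positive correlation of disjoint
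neighbourhoods. The proof needs no third moment of the connectivity weights,
and fourth moments of the perturbation bounds suffice in place of sixth.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the central limit
theorem of Sturm and Wemheuer \cite{SW} for functions on weighted sparse
rank-one inhomogeneous random graphs. Their theorem generalises a result of
Cao \cite{Cao} on edge-weighted Erd\H{o}s--R\'enyi graphs.

In a rank-one graph every vertex has a connectivity weight that governs its
expected degree, and bounded neighbourhoods resemble mixed Poisson
Galton--Watson trees \cite{BJR,NR}. The theorem applies to functions with the
\emph{good local approximation property}: the effect of resampling a vertex
or an edge lies between two local quantities whose difference is small on the
limiting tree. For combinatorial optimisation problems this is closely tied
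to long-range independence \cite{GNS} and endogeny \cite{AB}.

Chatterjee's perturbative form of Stein's method \cite{Ch08} reduces the
problem to the concentration of a sum \(Q\) of products of resampling
differences. In \cite{Cao,SW} the variance of such a sum is estimated, so the
approximation error at one site must be controlled jointly with the graph
around a second site. We make two changes.

First, we estimate only the mean absolute deviation of \(Q\). By the triangle
inequality each summand can then be replaced, on its own, by a bounded local
variable. Second, we bound the covariances of these variables without a
coupling. Two vertex-disjoint labelled neighbourhoods are at least as likely
to occur together as they would be under independence. A covariance is
therefore controlled by the probability that two \emph{independent}
neighbourhoods meet, and this is a first-moment calculation.

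Section~\ref{sec:setting} describes the model and states our bound
(Theorem~\ref{thm:main}), of which the theorem of \cite{SW} is a consequence
(Corollary~\ref{cor:SW}). Section~\ref{sec:structure} treats the size of
neighbourhoods, their correlation and their coupling to trees.
Section~\ref{sec:proof} completes the proof. Beyond textbook facts about
couplings and Poisson variables, the only result we quote is Stein's basic
inequality~\eqref{eq:stein}.

\section{Setting and main results}\label{sec:setting}

\subsection{The weighted rank-one model}

We largely keep the notation of \cite{SW}. Let \(V_n=\{1,\dots,n\}\) and let
\(V_n^{(2)}\) be the set of its two-element subsets, the possible edges. Fix
a probability measure \(\nu\) on \((0,\infty)\) with finite mean
\(\vartheta\).

\begin{definition}
Given possibly random \emph{connectivity weights} \(W_v=W_v^n>0\),
\(v\in V_n\), put
\[
  q_{uv}=\frac{W_uW_v}{n\vartheta}\qquad(u,v\in V_n).
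\]
A subscript \(n\), as in \(\Pn\) and \(\En\), denotes conditioning on the
connectivity weights. Let \(\mu_{E,n}\) and \(\mu_{V,n}\) be laws on
\([0,\infty)\), and under \(\Pn\) take independent variables
\[
  X_e\sim\mathrm{Bin}(1,q_e\wedge1),\qquad w_e\sim\mu_{E,n},\qquad
  w_v\sim\mu_{V,n}\qquad(e\in V_n^{(2)},\ v\in V_n).
\]
The graph \(G_n\) on \(V_n\) consists of the edges \(e\) with \(X_e=1\).
Equipped with the weights \(w_e\) and \(w_v\) it is denoted by \(\bG_n\).
\end{definition}

Let \(\nu_n\) be the empirical law of the \(W_v\). A hat denotes size-biasing
and \(\mathcal W\) is the \(1\)-Wasserstein distance.

\begin{assumption}\label{ass:model}
We have \(\mathcal W(\nu_n,\nu)\le\alpha_n\) and
\(\mathcal W(\widehat\nu_n,\widehat\nu)\le\alpha_n\), where \(\alpha_n\to0\)
in probability. Moreover, for some laws \(\mu_E\) and \(\mu_V\),
\[
  d_n=\dTV(\mu_{E,n},\mu_E)+\dTV(\mu_{V,n},\mu_V)\to0 .
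\]
\end{assumption}

Let \(\Gamma_2\) be the mean of \(\widehat\nu\) and set
\[
  \Gamma_{p,n}=\frac1{n\vartheta}\sum_{v\in V_n}W_v^p,\qquad
  \gamma_n=1+\Gamma_{2,n}.
\]
The means of \(\nu_n\) and \(\widehat\nu_n\) are \(\vartheta\Gamma_{1,n}\)
and \(\Gamma_{2,n}/\Gamma_{1,n}\). Assumption~\ref{ass:model} and the
Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:gamma}
  \abs{\Gamma_{1,n}-1}\le\alpha_n/\vartheta,\qquad
  \abs{\Gamma_{2,n}/\Gamma_{1,n}-\Gamma_2}\le\alpha_n,\qquad
  \vartheta\Gamma_{1,n}^2\le\Gamma_{2,n}.
\end{equation}
In particular \(\Gamma_{1,n}\to1\) and \(\Gamma_{2,n}\to\Gamma_2<\infty\) in
probability.

\subsection{Neighbourhoods and limiting trees}

For a set \(R\) of vertices of a graph \(G\) and an integer \(k\ge0\), let
\(B_k(R,G)\) be the union of all paths of length at most \(k\) that start in
\(R\). Its vertices are those within distance \(k\) of \(R\), and its edges
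are those with an endpoint at distance less than \(k\) from \(R\). It
inherits any weights of \(G\), and \(B_k(v,G)\) is rooted at \(v\).
Isomorphisms preserve roots and weights, and pairs of graphs are compared
componentwise.

\begin{definition}
Let \(\bT(v)\), \(v\in V_n\), be independent Galton--Watson trees in which
the root has \(\Poi(W_v)\) children and every other individual has a mixed
Poisson number of children with mixing law \(\widehat\nu\). Edges and
vertices carry independent weights with laws \(\mu_E\) and \(\mu_V\).

Resampling the weight of the root of \(\bT(v)\) gives \(\bar\bT(v)\). For
\(u\ne v\), joining the roots of \(\bT(v)\) and \(\bT(u)\) by an edge with an
independent weight of law \(\mu_E\) gives \(\tilde\bT(v,u)\), which keeps the
root of \(\bT(v)\). A subscript \(k\) means that a tree is cut at depth
\(k\).
\end{definition}

\subsection{The central limit theorem}

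A \emph{site} is an element \(x\) of \(V_n\cup V_n^{(2)}\). We view it as a
set of one or two vertices and fix a vertex \(v_x\in x\). The graph \(\bG_n\)
is a function of the independent variables \(\xi_v=w_v\) and
\(\xi_e=(X_e,w_e)\). Let primes denote an independent copy of this family.
For a set \(F\) of sites, \(\bG_n^F\) is the graph that uses \(\xi_x'\) in
place of \(\xi_x\) for all \(x\in F\).

Let \(f\) be a real function on weighted graphs; all functions are assumed
measurable. Put
\[
  \Delta_x=f(\bG_n)-f(\bG_n^{\{x\}}),\qquad
  \cB_x=\bigl(B_k(v_x,\bG_n),\,B_k(v_x,\bG_n^{\{x\}})\bigr).
\]
The site \(x\) is \emph{active} on the event \(A_x\), where
\(A_e=\{\max\{X_e,X_e'\}=1\}\) for an edge and \(A_v\) is the sure event for
a vertex. The next assumption collects conditions (GLA~1)--(GLA~6) of
\cite{SW}.

\begin{assumption}[Property GLA]\label{ass:gla}
For every \(k\) there are real functions \(\LA_k^L\) and \(\LA_k^U\) on pairs
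of rooted weighted trees, with one version for edge sites and one for vertex
sites, that have the following properties. Here
\(\gap_k=\LA_k^U-\LA_k^L\), and a superscript \(E\) or \(V\) indicates the
version where necessary.
\begin{enumerate}
\item\label{gla:bracket} If \(\cB_x\) is a pair of trees, then
  \(\LA_k^L(\cB_x)\le\Delta_x\le\LA_k^U(\cB_x)\).
\item\label{gla:iso} These two bounds do not change when \(\cB_x\) is
  replaced by an isomorphic pair of trees.
\item\label{gla:gap} For all vertices \(v\ne u\),
  \begin{align*}
    \En\bigl[\gap_k^V(\bT_k(v),\bar\bT_k(v))^2\bigr]
      &\le m_n^V(v)\,\delta_k^V,\\
    \En\bigl[\gap_k^E(\bT_k(v),\tilde\bT_k(v,u))^2\bigr]
      &\le m_n^E(v,u)\,\delta_k^E,
  \end{align*}
  and the second bound also holds with the two trees interchanged. The
  factors on the right are non-negative, \(\delta_k^V,\delta_k^E\to0\) as
  \(k\to\infty\), and the averages \(M_n^V=n^{-1}\sum_vm_n^V(v)\) and
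  \(M_n^E=n^{-2}\sum_{v,u}m_n^E(v,u)\) are bounded in probability.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:bounds}
There are non-negative functions \(H_E\), \(H_V\) and \(h\), with \(h\)
non-decreasing, such that for all edges \(e=\{u,v\}\) and vertices \(v\)
\[
  \abs{\Delta_e}\le\ind_{A_e}H_E(w_e,w_e',w_v,w_u),\qquad
  \abs{\Delta_v}\le h(\deg v)\,H_V(w_v,w_v'),
\]
where \(\deg v\) is the degree in \(G_n\). The \(L^4\) norms of
\(H_E(w_e,w_e',w_v,w_u)\) and \(H_V(w_v,w_v')\) are at most a constant
\(H\ge1\), and \(\chi_n=n^{-1}\sum_v\En[h(\deg v+4)^4]\) is finite and
bounded in probability.
\end{assumption}

Let \(\sigma_n^2=\Var(f(\bG_n))\), assumed positive, and
\(Z_n=(f(\bG_n)-\En[f(\bG_n)])/\sigma_n\). Let \(\Phi\) be the standard
normal distribution function. Set \(K_n=\gamma_n+\chi_n\) and
\begin{align*}
  \beta_{n,k}&=\alpha_n\bigl(\Gamma_{1,n}
     +(\Gamma_2+1)^{k-1}(\Gamma_{2,n}+\vartheta\Gamma_{1,n})\bigr)
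     +d_n\bigl(1+\vartheta\Gamma_{1,n}(\Gamma_2+1)^k\bigr),\\
  \tau_{n,k}&=M_n^E\delta_k^E+M_n^V\delta_k^V+\beta_{n,k}
     +\gamma_n^{k+1}n^{-1/2}.
\end{align*}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:model}, \ref{ass:gla} and~\ref{ass:bounds}, for
all \(n\) and \(k\),
\[
  \sup_{t\in\mathbb R}\abs{\Pn(Z_n\le t)-\Phi(t)}
  \le5H\Bigl(\frac{nK_n}{\sigma_n^2}\Bigr)^{1/2}(\tau_{n,k}\wedge1)^{1/8}.
\]
\end{theorem}

If \(n/\sigma_n^2\) is bounded in probability, then letting \(n\to\infty\)
and afterwards \(k\to\infty\) shows that the left-hand side tends to zero in
probability.

Sturm and Wemheuer assume in addition that \(\Gamma_{3,n}\) is bounded in
probability and that \(J_E=1\vee\sup_n\mathbb E[H_E^6]\) and
\(J_V=1\vee\sup_n\mathbb E[H_V^6]\) are finite. They put
\(J=J_E+J_V+J_EJ_V\) and use the error terms
\begin{align*}
  \varepsilon_{n,k}&=\beta_{n,k}+\frac{\Gamma_{2,n}^2}{n}
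    +\vartheta\kappa_{1,n}\Gamma_{1,n}+\frac1{k_n}
    +\frac{k_n^2}{n\vartheta\Gamma_{1,n}}\\
  &\quad+\vartheta\Gamma_{1,n}\gamma_n^k
    \Bigl(\frac{\Gamma_{3,n}+k_n}{n\vartheta}+\kappa_{1,n}+\kappa_{2,n}
    +\frac{2+\Gamma_{1,n}}{k_n}\Bigr),\\
  \rho_{n,k}&=\min\Bigl\{1,\
    \frac{\vartheta\Gamma_{2,n}+\vartheta\Gamma_{1,n}+1}{n\vartheta}
    (\Gamma_{1,n}+1)^2(\Gamma_{2,n}+C)^{2k+1}(\Gamma_{3,n}+1)^2\Bigr\}.
\end{align*}
Here \(k_n>0\) is arbitrary, \(C\ge1\) is a constant and
\(\kappa_{p,n}=(n\vartheta)^{-1}\sum_vW_v^p
\ind_{\{W_v>\sqrt{n\vartheta}\}}\). Their main theorem is the following
statement.

\begin{corollary}[{\cite[Thm.~2.19]{SW}}]\label{cor:SW}
Let \(D_n=\vartheta^{1/2}+\Gamma_{2,n}+\chi_n^{1/2}\). Under the assumptions
above, for all \(n\) and \(k\),
\begin{align*}
  \sup_{t\in\mathbb R}\abs{\Pn(Z_n\le t)-\Phi(t)}
  \le C_0J^{1/4}\Bigl[&\Bigl(\frac n{\sigma_n^2}\Bigr)^{1/2}D_n^2
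    \bigl((M_n^E\delta_k^E)^{1/8}+(M_n^V\delta_k^V)^{1/8}
    +\varepsilon_{n,k}^{1/16}+\rho_{n,k}^{1/16}\bigr)\\
  &+\Bigl(\frac n{\sigma_n^2}\Bigr)^{3/4}
    \frac{\vartheta\Gamma_{1,n}+\chi_n^{1/2}}{n^{1/4}}\Bigr].
\end{align*}
\end{corollary}

Our proof does not use the last summand. It gives
\(C_0=5(1+\vartheta^{-1/2})^2\) in general, and \(C_0=20\) whenever
\(D_n\ge1\), for instance if \(h\ge1\).

\begin{remark}
The constant \(C_0\) is left unspecified in \cite{SW}. It cannot be uniform
as \(\vartheta\to0\). To see this, let \(W_v=\vartheta=1/m\) for all \(v\),
let the other weights be constant and let \(f\) count edges. One may take
\(H_E=1\), \(h=H_V=0\) and \(\delta_1^E=\delta_1^V=0\). For \(n=m\) and
\(k=k_n=1\) the square bracket is \(O(m^{-1/2})\), whereas \(f(\bG_m)\)
converges in law to \(\Poi(1/2)\) as \(m\to\infty\).
\end{remark}

\subsection{Related work}

The closest works are \cite{Cao}, which introduced property GLA, and
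\cite{SW}. The strategy of combining the perturbative method with local
approximation goes back to Chatterjee and Sen \cite{CS}; see also
\cite[\S\,4]{Ch14}. Compared with \cite{SW}, our proof dispenses with the
second-moment and conditional path estimates of their \S\,3.1, the
level-by-level decoupling of \S\,3.2 and the couplings conditioned on a
second site in \S\,3.5. It also avoids the seven incidence cases and the
sixteen-term covariance expansions of their \S\,4.

Several of our ingredients are known. Lemma~\ref{lem:stein} is Chatterjee's
argument \cite{Ch08}, run in a fixed order and stopped before a variance is
introduced. Bounds of this kind appear in the work of Chen and R\"ollin
\cite{CR} on interpolation to independence and in \cite[Thm.~3.1]{Dung}. The
positive correlation behind Proposition~\ref{prop:var} is the one familiar
from second-moment calculations for tree components \cite{ER}.
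Lemma~\ref{lem:size} is the usual path count. Proposition~\ref{prop:couple}
is the standard breadth-first coupling through an intermediate Poisson tree
\cite{NR,BJR,OC}, which is also used in \cite[\S\,3.4]{SW}; we only shorten
its error analysis.

For the configuration model, Barbour and R\"ollin \cite{BR} proved a central
limit theorem for local statistics. Passing from local statistics to a global
parameter by an Efron--Stein inequality gives central limit theorems for the
circumference of sparse binomial random graphs \cite{AEKP} and for maximum
weight matchings with prescribed bounded degrees \cite{JLS}. Those arguments
approximate the function itself, while property GLA concerns its increments.

\section{The structure of neighbourhoods}\label{sec:structure}

From now on \(n\), \(k\) and the connectivity weights are fixed, and we write
\(\gamma\), \(K\), \(\beta\), \(\tau\) without subscripts. For
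\(S\subseteq V_n\) let \(\norm S=\sum_{v\in S}W_v\). Let \(S_k(R)\) be the
vertex set of \(B_k(R,G_n)\).

\subsection{Size of neighbourhoods}

Put \(\pi_x=\Pn(A_x)\). Since \(\pi_e\le2q_e\), the last inequality
in~\eqref{eq:gamma} yields
\begin{equation}\label{eq:active}
  \sum_x\pi_x\le n+n\vartheta\Gamma_{1,n}^2\le n\gamma,\qquad
  \sum_{x\ni v}\pi_x\le1+2\Gamma_{1,n}W_v .
\end{equation}

\begin{lemma}\label{lem:size}
For every vertex \(v\) we have \(\En\norm{S_k(v)}\le W_v\gamma^k\) and
\(\En\abs{S_k(v)}\le1+\Gamma_{1,n}W_v\gamma^k\).
\end{lemma}

\begin{proof}
The expected number of paths of length \(j\ge1\) from \(v\) to \(u\) is at
most \(q_{vu}\Gamma_{2,n}^{j-1}\), since the sum over each inner vertex
contributes a factor \(\Gamma_{2,n}\). Now sum over \(u\) and
\(1\le j\le k\), and add the contribution of \(v\) itself. The claims follow
from \(\sum_uq_{vu}W_u=W_v\Gamma_{2,n}\), \(\sum_uq_{vu}=W_v\Gamma_{1,n}\)
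and \(\sum_{j=0}^k\Gamma_{2,n}^j\le\gamma^k\).
\end{proof}

\subsection{Correlation of local variables}

Fix a linear order on the sites. Let \(\bG_n^{<x}\) be the graph in which all
sites before \(x\) are resampled, and \(\bG_n^{\le x}\) the graph in which
\(x\) is resampled as well. A star indicates that a quantity is computed from
\((\bG_n^{<x},\bG_n^{\le x})\) instead of \((\bG_n,\bG_n^{\{x\}})\). Thus
\[
  \Delta_x^*=f(\bG_n^{<x})-f(\bG_n^{\le x}),\qquad
  \cB_x^*=\bigl(B_k(v_x,\bG_n^{<x}),\,B_k(v_x,\bG_n^{\le x})\bigr).
\]
Exchanging \(\xi_y\) and \(\xi_y'\) for all \(y<x\) shows that
\begin{equation}\label{eq:star}
  (\Delta_x^*,\cB_x^*,\ind_{A_x})\quad\text{has the same law as}\quad
  (\Delta_x,\cB_x,\ind_{A_x}).
\end{equation}

\begin{prop}\label{prop:var}
For each site \(x\) let \(U_x=\ind_{A_x}\psi_x(\cB_x,\cB_x^*)\), where
\(\abs{\psi_x}\le1\). Then
\[
  \Var\Bigl(\sum_xU_x\Bigr)\le73\,n\gamma^{2k+2}.
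\]
\end{prop}

\begin{proof}
Take the unweighted graphs \(G_n\) and \(G_n^{<x}\), and delete \(x\) from
both if it is an edge. The \emph{record} \(\cR_x\) consists of the labelled
neighbourhoods \(B_k(x,\cdot)\) in these two graphs, together with
\((X_x,X_x')\) if \(x\) is an edge. For a possible value \(r\) of \(\cR_x\),
let \(S(r)\supseteq x\) be the set of vertices in its two neighbourhoods. We
use two properties.
\begin{enumerate}[label=(\alph*)]
\item\label{rec:a} The event \(\{\cR_x=r\}\) says exactly that certain of the
  independent indicators \(X_e,X_e'\) take prescribed values. All edges
  involved meet \(S(r)\), and the value \(1\) is prescribed only for edges
  contained in \(S(r)\). Indeed, a neighbourhood is specified by the presence
  of its own edges and the absence of all other edges at its vertices of
  depth less than \(k\).
\item\label{rec:b} The record determines whether \(x\) is active. It also
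  determines the four graphs in \(\cB_x,\cB_x^*\) apart from their weights,
  because a path from \(v_x\) can use the edge \(x\) only as its first step.
  On \(\{\cR_x=r\}\) we thus have \(U_x=U_{x,r}\), where
  \(\abs{U_{x,r}}\le1\) and \(U_{x,r}\) is a function of the weights
  \(w,w'\) at the sites contained in \(S(r)\).
\end{enumerate}

Let \(x\ne y\), and let \(r\) and \(s\) range over the values of \(\cR_x\)
and \(\cR_y\) for which the respective site is active. Write
\[
  P(r,s)=\Pn(\cR_x=r,\ \cR_y=s),\qquad
  P_0(r,s)=\Pn(\cR_x=r)\,\Pn(\cR_y=s).
\]
Both arrays have total mass \(\pi_x\pi_y\), since \(A_x\) and \(A_y\) are
independent. The weights are independent of the records, so
\begin{equation}\label{eq:cov}
  \Cov(U_x,U_y)=\sum_{r,s}P(r,s)\,\En[U_{x,r}U_{y,s}]
   -\sum_{r,s}P_0(r,s)\,\En[U_{x,r}]\,\En[U_{y,s}].
\end{equation}

Suppose that \(S(r)\cap S(s)=\emptyset\). By~\ref{rec:a}, an indicator
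prescribed by both records belongs to an edge between \(S(r)\) and \(S(s)\),
so both prescribe the value \(0\). The probability of this value occurs once
as a factor in \(P(r,s)\) and twice in \(P_0(r,s)\), and all other factors
agree. Hence
\[
  P(r,s)\ge P_0(r,s).
\]
Moreover \(U_{x,r}\) and \(U_{y,s}\) are independent by~\ref{rec:b}. For
every such pair we may therefore cancel the mass \(P_0(r,s)\) from both sums
in~\eqref{eq:cov}. Each sum is left with non-negative coefficients of total
mass
\[
  \sum_{S(r)\cap S(s)\ne\emptyset}P_0(r,s)\le\sum_{z\in V_n}a_x(z)a_y(z),
  \qquad\text{where }a_x(z)=\Pn\bigl(A_x,\ z\in S(\cR_x)\bigr).
\]
Thus \(\Cov(U_x,U_y)\le2\sum_za_x(z)a_y(z)\). Together with
\(\Var(U_x)\le\pi_x\) and~\eqref{eq:active} this gives
\begin{equation}\label{eq:varsum}
  \Var\Bigl(\sum_xU_x\Bigr)\le n\gamma+2\sum_z\Bigl(\sum_xa_x(z)\Bigr)^2.
\end{equation}

The set \(S(\cR_x)\) is independent of \(A_x\). It contains \(z\) only if a
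vertex of \(x\) is within distance \(k\) of \(z\) in \(G_n\) or in
\(G_n^{<x}\). Therefore \(a_x(z)\le2\pi_x\sum_{v\in x}\Pn(v\in S_k(z))\), and
by~\eqref{eq:active} and Lemma~\ref{lem:size}
\[
  \sum_xa_x(z)\le2\,\En\abs{S_k(z)}+4\Gamma_{1,n}\En\norm{S_k(z)}
  \le2+6\gamma^k\Gamma_{1,n}W_z .
\]
By~\eqref{eq:gamma} we have
\(n^{-1}\sum_z(\Gamma_{1,n}W_z)^2\le\Gamma_{2,n}^2\). The quadratic mean over
\(z\) of the right-hand side is thus at most
\(2+6\gamma^k\Gamma_{2,n}\le6\gamma^{k+1}\). Inserting this
into~\eqref{eq:varsum} proves the claim.
\end{proof}

\subsection{Coupling to the limiting trees}

\begin{prop}\label{prop:couple}
There are numbers \(\eta(v)\ge0\) with
\(n^{-1}\sum_v\eta(v)\le\beta+2\gamma^{k+1}n^{-1/2}\) such that the following
holds for every \(R\subseteq V_n\). The graph \(\bG_n\) can be coupled with
the independent trees \(\bT_k(v)\), \(v\in R\), so that with probability at
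least \(1-\sum_{v\in R}\eta(v)\) the neighbourhoods \(B_k(v,\bG_n)\),
\(v\in R\), are vertex-disjoint and isomorphic to the respective trees.
\end{prop}

\begin{proof}
\emph{Step 1: a Poisson forest.} Consider a forest of depth at most \(k\)
whose individuals have labels in \(V_n\). It has one root for each label in
\(R\), and an individual labelled \(u\) has \(\Poi(q_{uz})\) children
labelled \(z\), independently for all \(z\in V_n\). We generate this forest
while exploring \(G_n\) breadth-first from \(R\), treating in turn the
vertices at distance less than \(k\).

When \(u\) is treated, let \(S\supseteq R\cup\{u\}\) be the set of vertices
found so far. Reveal the indicators \(X_{uz}\) that have not been revealed
before, and draw the offspring numbers \(Y_z\sim\Poi(q_{uz})\),
\(z\in V_n\). Independently over \(z\), couple each newly revealed indicator
with \(Y_z\) so that they differ with probability at most \(q_{uz}^2\). This
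is the usual Bernoulli--Poisson coupling if \(q_{uz}\le1\), and is trivial
otherwise.

Call the step \emph{bad} if one of these pairs differs or if \(Y_z>0\) for
some \(z\in S\). After the first bad step, complete the graph and the forest
independently. If no step is bad, then \(B_k(R,G_n)\) equals the labelled
forest, so its components are the neighbourhoods \(B_k(v,G_n)\), \(v\in R\).
Given the past, the step at \(u\) is bad with probability at most
\[
  \sum_{z\in V_n}q_{uz}^2+\sum_{z\in S}q_{uz}
  =\frac{W_u(\Gamma_{2,n}W_u+\norm S)}{n\vartheta}
  \le\frac{\gamma W_u\norm S}{n\vartheta}.
\]
Let \(\lambda=(n\vartheta/\gamma)^{1/2}\). Sum this bound over the steps with
\(\norm S\le\lambda\), and note that \(S\subseteq S_k(R)\) throughout. By
Markov's inequality and Lemma~\ref{lem:size}, a bad step occurs with
probability at most
\[
  \frac{\gamma\lambda}{n\vartheta}\En\norm{S_k(R)}
  +\Pn(\norm{S_k(R)}>\lambda)
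  \le\frac{2\gamma^k\norm R}{\lambda}.
\]
If there is no bad step, copy the weights of \(\bG_n\) to the forest.
Otherwise give it fresh weights with laws \(\mu_{E,n}\) and \(\mu_{V,n}\).

\emph{Step 2: passing to the limit.} An individual labelled \(u\) has
\(\Poi(\Gamma_{1,n}W_u)\) children. Their labels are independent with
probabilities proportional to \(W_z\), whatever \(u\) is. Without its labels,
the forest thus consists of independent weighted Galton--Watson trees. The
root \(v\) has \(\Poi(\Gamma_{1,n}W_v)\) children, and every other individual
has \(\Poi(\Gamma_{1,n}\widehat W)\) children with an independent
\(\widehat W\sim\widehat\nu_n\).

Index the tree with root \(v\) and the tree \(\bT_k(v)\) by the Ulam--Harris
tree. Independently for every \(v\) and every index, couple optimally the
offspring numbers, the vertex weights and the weights of the edge to the
parent. By~\eqref{eq:gamma} and \(\dTV(\Poi(a),\Poi(b))\le\abs{a-b}\), a
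disagreement has probability at most \(W_v\alpha_n/\vartheta+d_n\) at the
root. At any other index it has probability at most
\[
  \abs{\Gamma_{1,n}-1}\frac{\Gamma_{2,n}}{\Gamma_{1,n}}
  +\mathcal W(\widehat\nu_n,\widehat\nu)+d_n
  \le\frac{\alpha_n\Gamma_{2,n}}{\vartheta\Gamma_{1,n}}+\alpha_n+d_n
  \eqqcolon\omega .
\]
The trees coincide unless there is a disagreement at an index of
\(\bT_k(v)\). Whether an index belongs to \(\bT_k(v)\) depends only on its
ancestors, and the expected number of non-root indices in \(\bT_k(v)\) is
\(W_v\sum_{j=0}^{k-1}\Gamma_2^j\le W_v(\Gamma_2+1)^{k-1}\).

Combining the two couplings, we may take
\[
  \eta(v)=\frac{2\gamma^kW_v}{\lambda}+\frac{W_v\alpha_n}{\vartheta}+d_n
   +W_v(\Gamma_2+1)^{k-1}\omega .
\]
The average of the \(W_v\) is \(\vartheta\Gamma_{1,n}\), which is at most
\((\vartheta\gamma)^{1/2}\) by~\eqref{eq:gamma}. So the first term averages
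to at most \(2\gamma^{k+1}n^{-1/2}\), and the others together to at most
\(\beta\).
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use Stein's inequality in the following form
\cite[Prop.~1.2 and Thm.~3.1]{Ross}. For an integrable random variable \(Z\),
\begin{equation}\label{eq:stein}
  \sup_{t\in\mathbb R}\abs{\mathbb P(Z\le t)-\Phi(t)}^2
  \le\sup_\varphi\,\abs{\mathbb E[Z\varphi(Z)-\varphi'(Z)]},
\end{equation}
where \(\varphi\) ranges over the bounded differentiable functions such that
\(\abs{\varphi'}\le1\) and \(\varphi'\) is \(2\)-Lipschitz.

The weights are independent of the edge indicators, and \(h^p\le1+h^4\) for
\(1\le p\le4\). Assumption~\ref{ass:bounds} and~\eqref{eq:active} therefore
give
\begin{equation}\label{eq:moments}
  \sum_x\En\abs{\Delta_x}^p\le H^p\Bigl(\sum_x\pi_x+n\chi_n\Bigr)\le nKH^p
  \qquad(1\le p\le4).
\end{equation}

\begin{lemma}\label{lem:stein}
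The sum \(Q=\frac12\sum_x\Delta_x\Delta_x^*\) has mean \(\sigma_n^2\), and
\[
  \sup_{t\in\mathbb R}\abs{\Pn(Z_n\le t)-\Phi(t)}^2
  \le\frac{\En\abs{Q-\sigma_n^2}}{\sigma_n^2}+\frac{nKH^3}{2\sigma_n^3}.
\]
\end{lemma}

\begin{proof}
The sum \(\sum_x\Delta_x^*\) telescopes to the difference between
\(f(\bG_n)\) and an independent copy. In particular \(f(\bG_n)\in L^4\).
Exchanging \(\xi_x\) and \(\xi_x'\) changes the sign of \(\Delta_x^*\) and
turns \(Z_n\) into \(Z_n-\Delta_x/\sigma_n\). For Lipschitz \(\varphi\) it
follows that
\[
  \sigma_n\En[Z_n\varphi(Z_n)]=\sum_x\En[\varphi(Z_n)\Delta_x^*]
  =\frac12\sum_x\En\bigl[\bigl(\varphi(Z_n)
     -\varphi(Z_n-\Delta_x/\sigma_n)\bigr)\Delta_x^*\bigr].
\]
The choice \(\varphi(t)=t\) gives \(\En Q=\sigma_n^2\). For \(\varphi\) as
in~\eqref{eq:stein}, Taylor's formula gives
\[
  \abs[\big]{\En[Z_n\varphi(Z_n)-\varphi'(Z_n)Q/\sigma_n^2]}
  \le\frac1{2\sigma_n^3}\sum_x\En[\Delta_x^2\abs{\Delta_x^*}]
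  \le\frac{nKH^3}{2\sigma_n^3},
\]
where the last step uses H\"older's inequality, \eqref{eq:star}
and~\eqref{eq:moments}. Since \(\abs{\varphi'}\le1\), the claim follows
from~\eqref{eq:stein}.
\end{proof}

Next we carry the gap estimate from the trees over to the graph. Let
\(g_x=\gap_k(\cB_x)\wedge1\) if \(\cB_x\) is a pair of trees, and \(g_x=1\)
otherwise.

\begin{lemma}\label{lem:gap}
We have \(\sum_x\En[g_x\ind_{A_x}]\le3n\gamma\tau^{1/2}\).
\end{lemma}

\begin{proof}
For a vertex \(v\), apply Proposition~\ref{prop:couple} with \(R=\{v\}\), and
independently couple \(w_v'\) optimally with a weight of law \(\mu_V\). When
both couplings succeed, \(\cB_v\) is isomorphic to
\((\bT_k(v),\bar\bT_k(v))\). Parts~\ref{gla:iso} and~\ref{gla:gap} of
property GLA give
\[
  \En[g_v^2]\le m_n^V(v)\delta_k^V+\eta(v)+d_n\eqqcolon b_v .
\]

For an edge \(e=\{u,v\}\) with \(v_e=v\), condition on \(X_e'=1\). This does
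not affect the law of \((\bG_n,w_e')\). Apply Proposition~\ref{prop:couple}
with \(R=\{u,v\}\), and independently couple \(w_e'\) optimally with a weight
of law \(\mu_E\). When both couplings succeed, \(\cB_e\) is isomorphic to
\((\bT_k(v),\tilde\bT_k(v,u))\). This is trivial for \(k=0\). For \(k\ge1\),
disjointness forces \(X_e=0\), and resampling \(e\) attaches
\(B_{k-1}(u,\bG_n)\) to the root of \(B_k(v,\bG_n)\). Hence
\[
  \En[g_e^2\mid X_e'=1]\le m_n^E(v,u)\delta_k^E+\eta(u)+\eta(v)+d_n
  \eqqcolon b_e .
\]
Exchanging \(\xi_e\) and \(\xi_e'\) reverses the pair \(\cB_e\), so the same
bound holds given \(X_e=1\). Consequently
\(\En[g_e\ind_{A_e}]\le2q_eb_e^{1/2}\).

Since \(d_n\le\beta\), we have \(\sum_vb_v\le2n\tau\) and
\(\sum_eb_e\le2n^2\tau\). Also \(\sum_eq_e^2\le\Gamma_{2,n}^2\). By
Cauchy--Schwarz the sum in the statement is at most
\(n(1+2\Gamma_{2,n})(2\tau)^{1/2}\le3n\gamma\tau^{1/2}\).
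\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(N=nKH^2/\sigma_n^2\). By Cauchy--Schwarz, \eqref{eq:star}
and~\eqref{eq:moments} we have \(\sigma_n^2=\En Q\le nKH^2/2\), so
\(N\ge2\). The claimed bound is \(5N^{1/2}(\tau\wedge1)^{1/8}\). It is
trivial unless \(\tau\le1\) and \(N\tau^{1/4}\le1\), which we now assume.

Let \(c=H\tau^{-1/8}\ge1\), and write \([t]=\max\{-c,\min\{t,c\}\}\) for
truncation at this level. Set \(L_x=\ind_{A_x}[\LA_k^L(\cB_x)]\) if \(\cB_x\)
is a pair of trees, and \(L_x=0\) otherwise. Since \(\Delta_x\) vanishes
outside \(A_x\), part~\ref{gla:bracket} of property GLA shows that
\[
  \abs[\big]{[\Delta_x]-L_x}\le2c\,g_x\ind_{A_x}.
\]
For real \(s\) and \(t\) we have
\(\abs{st-[s][t]}\le\abs{st}\ind_{\{\abs s\vee\abs t>c\}}\le(s^4+t^4)/c^2\).
Truncating both factors and then replacing them one at a time, we obtain
\[
  \abs{\Delta_x\Delta_x^*-L_xL_x^*}
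  \le\frac{\Delta_x^4+(\Delta_x^*)^4}{c^2}+2c^2(g_x+g_x^*)\ind_{A_x}.
\]
Let \(Q_{\mathrm{loc}}=\frac12\sum_xL_xL_x^*\). By~\eqref{eq:star},
\eqref{eq:moments} and Lemma~\ref{lem:gap},
\[
  \En\abs{Q-Q_{\mathrm{loc}}}\le\frac{nKH^4}{c^2}+6c^2n\gamma\tau^{1/2}
  \le7nKH^2\tau^{1/4}.
\]
Proposition~\ref{prop:var} applies to \(U_x=L_xL_x^*/c^2\) and gives
\[
  \Var(Q_{\mathrm{loc}})^{1/2}\le5c^2n^{1/2}\gamma^{k+1}\le5c^2n\tau
  \le5nKH^2\tau^{1/4}.
\]
Therefore
\[
  \En\abs{Q-\sigma_n^2}
  \le2\,\En\abs{Q-Q_{\mathrm{loc}}}+\Var(Q_{\mathrm{loc}})^{1/2}
  \le19\,\sigma_n^2N\tau^{1/4}.
\]
Finally, \(K\ge1\) and \(n^{-1/2}\le\tau\le\tau^{3/8}\) imply
\[
  \frac{nKH^3}{\sigma_n^3}=\frac{N^{3/2}}{(nK)^{1/2}}
  \le(N\tau^{1/4})^{3/2}\le N\tau^{1/4}.
\]
By Lemma~\ref{lem:stein} the squared Kolmogorov distance is at most
\(20N\tau^{1/4}\), which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SW}]
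We may take \(H=J^{1/6}\le J^{1/4}\). Clearly
\(\beta\le\varepsilon_{n,k}\). From
\(\gamma\le(1\vee\vartheta)(\Gamma_{2,n}+1/\vartheta)\) we get
\((\gamma^{2k+2}/n)\wedge1\le(1\vee\vartheta)\rho_{n,k}\). As
\(t\mapsto(t\wedge1)^{1/8}\) is subadditive,
\[
  (\tau\wedge1)^{1/8}\le(1\vee\vartheta)^{1/16}
  \bigl((M_n^E\delta_k^E)^{1/8}+(M_n^V\delta_k^V)^{1/8}
    +\varepsilon_{n,k}^{1/16}+\rho_{n,k}^{1/16}\bigr).
\]
Both \(K^{1/2}\) and \((1\vee\vartheta)^{1/16}\) are at most \(1+D_n\).
Theorem~\ref{thm:main} thus gives the claim for any
\(C_0\ge5(1+1/D_n)^2\). Since \(D_n\ge\vartheta^{1/2}\), the stated values of
\(C_0\) are admissible.
\end{proof}

\end{document}
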